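\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\ww{\mathcal{W}}
\def\difftials{H^{0}(X,\Omega_{X}^{1})}
\def\nth{\|\vartheta\|}
\def\Ar{\mathrm{Ar}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[De Jong's formulas by the residue theorem]{De Jong's formulas
for Arakelov invariants by the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de Jong's formulas for the Arakelov-Green
function and the Faltings delta-invariant. It rests on a single
residue computation with the function that has a pole of order $g+1$
at one point and no other poles.
\end{abstract}


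\maketitle

\section{Introduction}

The archimedean part of Arakelov theory on a curve is governed by the
Green function $G$ of \cite{ar} and the invariant $\delta$ of
\cite{fa}. Expressions for them in terms of theta functions were
found by Faltings \cite{fa} in genus 1, by Bost \cite{bo} in genus 2,
and by de Jong \cite{dj} in every genus. Formulas of another kind,
with integrals over the jacobian, are due to Wilms \cite{wi}. In this
note we show that de Jong's formulas follow quickly from function
theory in one variable.

Throughout, $X$ is a compact connected Riemann surface of genus
$g \geq 1$, and $\omega_1,\ldots,\omega_g$ is a basis of $\difftials$,
orthonormal for $\frac{i}{2}\int_X \omega \wedge \overline{\eta}$. We
put $\mu := \frac{i}{2g}\sum_k \omega_k \wedge \overline{\omega}_k$,
so that $\int_X \mu = 1$. The definitions of $G$, of the metric
$\|\cdot\|_\Ar$ on $\Omega^1_X$, of the function $\nth$ on
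$\mathrm{Pic}_{g-1}(X)$ and of the Weierstrass divisor $\ww$ are
recalled in Section \ref{proofs}. Products over $\ww$ are always taken
with multiplicities, and so have $g^3-g$ factors. For $Q \in X$ put
\[ \log S(X) := -\int_X \log \nth(gP-Q) \cdot \mu(P) \, . \]

\begin{theorem}[de Jong] \label{Green}
The integral converges and is independent of $Q$. For all $Q \in X$
and all $P \in X$ outside $\ww$ one has
\[ G(P,Q)^g = S(X)^{1/g^2} \cdot
\frac{\nth(gP-Q)}{\prod_{W \in \ww} \nth(gP-W)^{1/g^3}} \, . \]
At a point $P \neq Q$ of multiplicity $w$ in $\ww$, numerator and
denominator both vanish to order $w$, and the equality holds with
their leading coefficients in their place.
\end{theorem}

The second formula concerns $\delta(X)$, which is defined by the next
statement \cite[p.~402]{fa}.

\begin{theorem}[Faltings] \label{Faltings}
On the set of tuples $(P_1,\ldots,P_g,Q)$ of distinct points with
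$\nth(P_1+\cdots+P_g-Q) \neq 0$, the quotient
\begin{equation} \label{quotient}
\frac{\|\det \omega_k(P_l)\|_\Ar \cdot \prod_k G(P_k,Q)}
{\nth(P_1+\cdots+P_g-Q) \cdot \prod_{k<l} G(P_k,P_l)}
\end{equation}
is a positive constant, denoted by $\exp(\delta(X)/8)$.
\end{theorem}

Write $\Phi(P,Q) = \phi_Q(P)$ for the class of $gP-Q$. Metrise
$O(\Theta)$ so that its canonical section has norm $\nth$, give
$\omega_1 \wedge \ldots \wedge \omega_g$ norm 1, and identify $X$ with
the diagonal $\Delta_X \subset X \times X$. We then have three
hermitian line bundles on $X$,
\begin{gather*}
L_1 := \bigotimes_{W \in \ww} \phi_W^* O(\Theta) \, , \qquad
L_2 := \Phi^* O(\Theta)|_{\Delta_X} \otimes \Omega_X^{\otimes g} \, , \\
L_3 := \Omega_X^{\otimes g(g+1)/2} \otimes_\cc
\left( \wedge^g \difftials \right)^\lor \, ,
\end{gather*}
and a fractional line bundle
$L_X := L_1^{(g-1)/g^3} \otimes L_2^{-(g+1)} \otimes L_3^{2}$.
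Statements about $L_X$ and its sections are to be read after raising
to the power $g^3$.

\begin{theorem}[de Jong] \label{delta}
There is a canonical trivialising section of $L_X$. Its norm is a
constant $T(X)$, and
\[ \exp(\delta(X)/4) = S(X)^{-(g-1)/g^2} \cdot T(X) \, . \]
\end{theorem}

In \cite{dj} both formulas are deduced from Theorem \ref{Faltings} and
from Arakelov's theorem on the curvature of $\|\cdot\|_\Ar$, by way of
a third invariant $R(X)$ and a chain of isomorphisms of metrised line
bundles. For Theorem \ref{Green} one could instead quote the fact,
recalled in \cite{dj} from \cite[p.~31]{fay}, that
$P \mapsto \vartheta(gP-Q)$ has divisor $\ww + gQ$. But that fact is
essentially equivalent to the theorem. The position of the zeros is
clear from Riemann-Roch, and the difficulty is to show that their
orders are the Weierstrass weights (see \cite{far} for the same
question for other linear systems).

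We settle this without any analysis at the Weierstrass points. For a
general point $P$ there is a function
$h = z^{-g-1}(1+bz+\cdots)$ whose only pole is $P$, where $z$ is a
coordinate centred at $P$. By the residue theorem, $-gb$ is the
logarithmic derivative of the Wronskian. By Riemann's theorem, it is
also the logarithmic derivative of $\vartheta(gP-Q)$, up to terms that
are smooth away from $Q$. So the two functions vanish to the same
orders there. This proves Theorem \ref{Green} with no use of Theorem
\ref{Faltings}, of Arakelov's curvature theorem, or of metrised line
bundles.

Section \ref{proofs} contains the proofs of Theorems \ref{Green} and
\ref{delta}. Theorem \ref{Faltings} enters there once, as the
definition of $\delta(X)$. So that no work is left inside that
definition, we show in Section \ref{application} that Arakelov's
curvature theorem and Theorem \ref{Faltings} are themselves
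consequences of the residue computation.

The identities in this note are known. What we believe to be new is
the proof of Proposition \ref{residue}, and the reversal of the usual
order of deduction that it allows. The proposition itself is obtained
from Theorem \ref{Faltings} in \cite[p.~233]{jo} and
\cite[Proposition 2.2]{dj}, by the limit that we use to evaluate
$\delta(X)$. Corollary \ref{factor} and the device of multiplying it
over $Q \in \ww$ are de Jong's. Lemma \ref{unique} is Arakelov's
uniqueness argument for admissible metrics. Writing a meromorphic
function through theta functions goes back to Riemann, reading off the
logarithmic derivative of a Wronskian from a linear relation is the
Abel-Liouville formula, and the comparison of divisors in Section
\ref{application} is the customary one for theta identities
(\emph{cf.} \cite{fay}, Chapter II).

\section{Proofs} \label{proofs}

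We first fix notation and state the classical facts that we use. In a
coordinate disc $(U,z)$ we identify a point with its coordinate.

The Arakelov-Green function \cite{ar} is the symmetric function
$G : X \times X \to \rr_{\geq 0}$, smooth and positive off the
diagonal, such that:
\begin{itemize}
\item[(G1)] in a coordinate disc, $\Gamma(P,Q) := G(P,Q)/|P-Q|$
extends to a smooth positive function on $U \times U$;
\item[(G2)] $\partial\overline{\partial} \log G(\cdot,Q)^2 = 2\pi i \mu$
away from $Q$;
\item[(G3)] $\int_X \log G(P,Q) \cdot \mu(P) = 0$.
\end{itemize}
The metric on $\Omega_X^1$ is defined by
$\|dz\|_\Ar(P) := 1/\Gamma(P,P)$.

On $U$ write $\omega_k = f_k \, dz$, let $f$ be the column vector of
the $f_k$, and put
\[ W_z := \det \left( f, \ \frac{f'}{1!}, \ \ldots, \
\frac{f^{(g-1)}}{(g-1)!} \right) \, . \]
The expressions $W_z \cdot (dz)^{\otimes g(g+1)/2}$ glue to a non-zero
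section $\tilde{\omega}$ of $\Omega_X^{\otimes g(g+1)/2}$, whose
divisor is by definition $\ww$. If $P \notin \ww$, then no non-zero
holomorphic differential vanishes to order $\geq g$ at $P$, and so
$h^0(gP)=1$ by Riemann-Roch.

Let $\tau$ be a period matrix of $X$ and $Y := \mathrm{Im}\,\tau$. On
$\cc^g/(\zz^g+\tau\zz^g)$ one has the function
\[ \nth(u) := (\det Y)^{1/4} \exp(-\pi \, {}^t y Y^{-1} y) \,
|\vartheta(u;\tau)| \, , \qquad y = \mathrm{Im}\, u \, . \]
Riemann's theorem (\cite{mu}, Chapter II, \S 3) provides a divisor
class $\kappa$, with $2\kappa$ canonical, such that the following
holds if $\nth(D)$ denotes the value at the Abel-Jacobi image of
$D-\kappa$:
\begin{itemize}
\item[(R1)] for $D$ of degree $g-1$, one has $\nth(D)=0$ if and only
if $h^0(D)>0$;
\item[(R2)] for $D$ of degree $g$, the function $x \mapsto \nth(D-x)$
either vanishes identically or has a divisor of zeros linearly
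equivalent to $D$.
\end{itemize}
In the second case of (R2) we have $h^0(D)=1$ by (R1), so for
effective $D$ the divisor of zeros is $D$ itself. Also by (R1),
\begin{equation} \label{nonzero}
\nth(gP-Q) \neq 0 \qquad \textrm{for } P \notin \ww, \ P \neq Q \, .
\end{equation}

Call a function $F : X \to \rr_{\geq 0}$ \emph{admissible} if it is
locally a smooth positive function times the absolute value of a
non-zero holomorphic function, and if
$\partial\overline{\partial}\log F$ is a constant multiple of $\mu$
away from the zeros. Such a function has a divisor. Products of
admissible functions are admissible, and $G(\cdot,Q)$ is admissible
with divisor $Q$. For $n \in \zz$ and $D$ of degree $g-1-n$, the
function $x \mapsto \nth(D+nx)$ is admissible unless it vanishes
identically. Indeed, $Y$ is the Gram matrix of the normalised
differentials $v_1,\ldots,v_g$ by the bilinear relations, so
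differentiating the exponential factor gives
\begin{equation} \label{curv}
\partial\overline{\partial} \log \nth(D+nx)^2
= -\pi n^2 \sum_{k,l} (Y^{-1})_{kl} \, v_k \wedge \overline{v}_l
= 2\pi i \, n^2 g \, \mu \, .
\end{equation}

\begin{lemma} \label{unique}
Two admissible functions with the same divisor are proportional.
\end{lemma}
\begin{proof}
The logarithm $\lambda$ of their quotient is smooth on $X$, and
$\partial\overline{\partial}\lambda = a\mu$ for a constant $a$. Stokes'
theorem gives $a=0$. So $\lambda$ is harmonic, and hence constant.
\end{proof}

\begin{proposition} \label{residue}
Fix $Q \in X$ and a coordinate disc $(U,z)$. There is a constant $C>0$
such that for all $P \in U$,
\[ \nth(gP-Q) = C \cdot |W_z(P)| \cdot \|dz\|_\Ar(P)^{g(g+1)/2}
\cdot G(P,Q)^g \, . \]
In particular, $P \mapsto \nth(gP-Q)$ has divisor $\ww + gQ$.
\end{proposition}
\begin{proof}
Let $P \in U$ lie outside $\ww$ and differ from $Q$. By
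\eqref{nonzero}, the function $x \mapsto \nth((g+1)P-Q-x)$ does not
vanish at $x=P$. Let $E$ be its divisor. By (R2) there is a
meromorphic function $h$ with divisor $E+Q-(g+1)P$. We scale it so
that
\[ h(x) = (x-P)^{-g-1} \left( 1 + b\,(x-P) + \cdots \right) \]
near $P$, and we compute $b$ in two ways.

The differentials $h\omega_k$ have no pole other than $P$, so their
residues at $P$ vanish. Hence at $P$ the vector
$f^{(g)}/g! + b f^{(g-1)}/(g-1)!$ is a linear combination of the
$f^{(j)}$ with $j<g-1$. The derivative of $W_z$ is obtained by
differentiating its last column. Therefore $W_z'(P) = -gb\,W_z(P)$,
that is,
\begin{equation} \label{first}
\partial_P \log |W_z(P)| = -gb/2 \, ,
\end{equation}
where $\partial_P$ denotes $\partial/\partial z$ acting on $P$.

Next, $|h(x)| \, G(x,P)^{g+1}$ and $\nth((g+1)P-Q-x) \, G(x,Q)$ are
admissible functions of $x$ with the same divisor $E+Q$. By Lemma
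\ref{unique} we have, for $x$ near $P$,
\[ |1+b\,(x-P)+\cdots| \cdot \Gamma(x,P)^{g+1}
= a \cdot \nth((g+1)P-Q-x) \cdot G(x,Q) \]
with $a>0$ independent of $x$. Apply $\partial_x \log$ at $x=P$. Since
$\Gamma$ is symmetric, $\partial_x \log \Gamma(x,P)$ becomes
$\frac{1}{2}\partial_P \log \Gamma(P,P)$. The holomorphic maps
$x \mapsto (g+1)P-Q-x$ and $x \mapsto gx-Q$ to $\mathrm{Pic}_{g-1}(X)$
agree at $x=P$, and there the derivative of the first is $-1/g$ times
that of the second. So we find
\begin{equation} \label{second}
\frac{b}{2} - \frac{g+1}{2} \, \partial_P \log \|dz\|_\Ar(P)
= -\frac{1}{g} \, \partial_P \log \nth(gP-Q)
+ \partial_P \log G(P,Q) \, .
\end{equation}
Eliminating $b$ from \eqref{first} and \eqref{second} gives
\[ \partial_P \log \frac{\nth(gP-Q)}
{|W_z(P)| \cdot \|dz\|_\Ar(P)^{g(g+1)/2} \cdot G(P,Q)^g} = 0 \]
on $U$ minus a finite set. This domain is connected and the logarithm
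is real, so it is constant. The resulting identity extends to $U$ by
continuity. The last assertion follows because $\|dz\|_\Ar$ is smooth
and positive.
\end{proof}

\begin{corollary} \label{factor}
The number $S(X)$ is well defined, and for all $P,Q \in X$,
\[ S(X) \cdot \nth(gP-Q) = G(P,Q)^g \cdot \prod_{W \in \ww} G(P,W) \, . \]
\end{corollary}
\begin{proof}
By Proposition \ref{residue} and Lemma \ref{unique}, this holds with
some number $\sigma(Q)>0$ in place of $S(X)$. Fix $P \notin \ww$. As
functions of $Q$, both $\nth(gP-Q)$ and the right hand side are
admissible with divisor $gP$, by \eqref{nonzero} and (R2). So $\sigma$
is constant on $X \setminus \{P\}$, and a second choice of $P$ shows
that it is constant on $X$. Now (G3) gives
$\log \sigma = -\int_X \log\nth(gP-Q) \cdot \mu(P)$ for every $Q$, the
singularities of the integrand being logarithmic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Green}]
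Fix $P \notin \ww$, and put $A := \prod_{W \in \ww} G(P,W)$ and
$B := \prod_{W \in \ww} \nth(gP-W)$. Multiplying Corollary
\ref{factor} over $Q \in \ww$ gives
$S(X)^{g^3-g} B = A^g \cdot A^{g^3-g} = A^{g^3}$. The corollary
therefore reads
\begin{equation} \label{c}
G(P,Q)^g = c \cdot \nth(gP-Q) \, , \qquad
c := S(X)/A = S(X)^{1/g^2} B^{-1/g^3} \, ,
\end{equation}
which is the required formula. Now let $P$ tend to a point of
multiplicity $w$ in $\ww$, other than $Q$. By Proposition
\ref{residue} the numerator vanishes there to order $w$, and
$B^{1/g^3}$ to order $((g^3-g)w+gw)/g^3 = w$. The last assertion
follows from the continuity of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delta}]
Let $s_\Theta$ be the canonical section of $O(\Theta)$. Each $L_j$ has
a canonical holomorphic section $s_j$. We take
$s_1 := \bigotimes_{W} \phi_W^* s_\Theta$ and
$s_3 := \tilde{\omega} \otimes
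(\omega_1 \wedge \ldots \wedge \omega_g)^\lor$. By Corollary
\ref{factor}, $\Phi^* s_\Theta$ vanishes to order $g$ along
$\Delta_X$, whose conormal bundle is $\Omega_X^1$, and $s_2$ is its
leading coefficient. At a point $P \notin \ww$ we have, with $c$ as in
\eqref{c},
\[ \|s_1\|^{1/g^3} = \frac{S(X)^{1/g^2}}{c} \, , \qquad
\|s_2\| = \frac{1}{c} \, , \qquad
\|s_3\| = \frac{\exp(\delta(X)/8)}{c} \, . \]
The first two equalities restate \eqref{c}, as $\|s_1\|=B$ and
$\|s_2\| = \lim_{Q \to P} \nth(gP-Q)/G(P,Q)^g$. For the third, fix
$Q \neq P$ and let all $P_l$ tend to $P$ in \eqref{quotient}. Taking
divided differences of the columns shows that
$\det(f_k(P_l))/\prod_{k<l}(P_l-P_k)$ tends to $W_z(P)$. So by (G1),
\[ \exp(\delta(X)/8) = |W_z(P)| \cdot \|dz\|_\Ar(P)^{g+g(g-1)/2}
\cdot \frac{G(P,Q)^g}{\nth(gP-Q)} = \|s_3\| \cdot c \, . \]

In the norm of the meromorphic section
$s := s_1^{(g-1)/g^3} \otimes s_2^{-(g+1)} \otimes s_3^2$ of $L_X$ the
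powers of $c$ cancel, because $(g-1)-(g+1)+2=0$. Hence
\[ \|s\| = S(X)^{(g-1)/g^2} \cdot \exp(\delta(X)/4) \]
outside $\ww$. A meromorphic section whose norm is a positive constant
outside a finite set has neither zeros nor poles. So $s$ trivialises
$L_X$, and its norm $T(X)$ is as stated.
\end{proof}

If we write out $\|s\|$ in a coordinate at $P \notin \ww$, the powers
of $\|dz\|_\Ar$ cancel and we obtain
\[ T(X) = |W_z(P)|^2 \cdot
\left( \lim_{Q \to P} \frac{\nth(gP-Q)}{|P-Q|^g} \right)^{-(g+1)}
\cdot \prod_{W \in \ww} \nth(gP-W)^{(g-1)/g^3} \, . \]
This is the expression for $T(X)$ in \cite[Proposition 2.5]{dj}.

\section{Application to Faltings' formula} \label{application}

We finish by recovering the two results from which \cite{dj} starts.
Neither was used in Lemma \ref{unique} or Proposition \ref{residue}.

\begin{corollary}[Arakelov] \label{arakelov}
If $\eta$ is a non-zero holomorphic differential, then $\|\eta\|_\Ar$
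is admissible.
\end{corollary}
\begin{proof}
Apply $\partial\overline{\partial}\log$ to the square of the identity
in Proposition \ref{residue}. By \eqref{curv} and (G2) we get
$\frac{1}{2}g(g+1) \, \partial\overline{\partial}\log\|dz\|_\Ar^2
= 2\pi i (g^3-g)\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Faltings}]
The tuples in question form the complement of a proper analytic subset
of $X^{g+1}$, and this complement is connected. The quotient
\eqref{quotient} is symmetric in the $P_l$. So it suffices to show
that it is positive, and unchanged when $Q$ alone or $P_g$ alone is
varied.

At such a tuple $h^0(P_1+\cdots+P_g)=1$ by (R1). By Riemann-Roch no
non-zero holomorphic differential vanishes at all $P_l$, so the
determinant is non-zero and the quotient is positive. As functions of
$Q$, numerator and denominator are admissible with divisor
$P_1+\cdots+P_g$, by (R2), and Lemma \ref{unique} applies.

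Now put $D := P_1+\cdots+P_{g-1}$ and replace $P_g$ by a variable
point $x$. The determinant becomes a non-zero holomorphic differential
in $x$, with divisor $D+E$ for some effective $E$ of degree $g-1$.
Since $\vartheta$ is even and $D+E$ is linearly equivalent to
$2\kappa$, we have $\nth(D+x-Q) = \nth(E+Q-x)$, and by (R2) this
function has divisor $E+Q$. Numerator and denominator thus both have
divisor $D+E+Q$. They are admissible, the numerator by Corollary
\ref{arakelov}, and Lemma \ref{unique} applies again.
\end{proof}

\end{document}
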